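# On the Cost of Sampling from Approximate Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinclair and Jerrum showed that constant-factor estimates of the subtree weights of a depth-$n$ tree suffice for sampling a leaf. Their Markov chain takes about $n^2$ steps. We show that no algorithm avoids this quadratic cost.

More generally, we determine up to logarithmic factors the number of queries needed to sample within variation distance $\epsilon$ from $(1+\delta)$-approximate counts. It is
$$n+n^2\min\{\delta,\ \delta^2,\ \delta^4/\epsilon^2\}.$$
For a small constant $\epsilon$, the threshold for near-linear sampling is therefore $\delta\approx n^{-1/4}$. We also find the cost of refining such counts to a $(1\pm\epsilon)$-approximation.

## 1 Introduction

The reduction from sampling to counting is one of the basic tools of randomized computation. The objects to be sampled are the leaves of a tree of depth $n$, and an oracle reports the total weight below any node. With exact counts, one walks down from the root and chooses each child in proportion to its weight, using $n$ queries.

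Counts are usually known only up to a factor $1+\delta$, and the errors of this walk then accumulate. Jerrum, Valiant and Vazirani [JVV86] repair them by rejection when $\delta=O(1/n)$. The chain rule for relative entropy shows that $\delta=O(\epsilon/\sqrt n)$ suffices for variation distance $\epsilon$. Sinclair and Jerrum [SJ89] proved that even a polynomial factor can be tolerated if the walk may backtrack. For constant $\delta$ their chain mixes in $\tilde O(n^2)$ steps.

Hayes and Sinclair [HS10] accelerated the chain for $\delta=o(1)$, leaving the quadratic bound in place for constant error. The same bound has recently reappeared in the study of language models [R+25, G+26]. Is it a weakness of the known algorithms, or is it the true cost of the reduction?

We prove that it is the true cost. To our knowledge, no superlinear lower bound was known for unrestricted algorithms. We also give samplers that match the lower bound, up to logarithmic factors, as $\delta$ and $\epsilon$ vary.

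We describe our constructions in terms of the *ratio tree* of Chakraborty, Fischer, Goldhirsh and Matsliah [CFGM13], introduced for testing distributions with conditional samples. They place a noisy branching ratio at each node and treat the labeled tree as a distribution in its own right. Its sampler is *explicit*, in that it knows the exact probability of its output. It is also *persistent*, in that labels are generated on demand and then kept.

Similar features appear in our upper and lower bounds. Explicitness lets our algorithms correct a ratio tree whose labels are far too inaccurate for the analysis in [CFGM13]. Our hard inputs are random ratio trees, analyzed by generating their labels only when the algorithm reaches them.

### 1.1 Two motivating examples

**Self-reducible problems.** Let the leaves be assignments and let the weight indicate the satisfying ones. A crude counting algorithm, applied to partial assignments, is an oracle of the above type. Our bounds give the number of calls that a black-box conversion into a sampler or an approximation scheme must make.

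**Reward-guided generation.** Let the weight of a text be its probability under a language model times a reward. The probability of a prefix times a learned estimate of its expected reward is then an approximate count. The lower bound applies to every decoding method that uses only these estimates, whatever its use of particles, backtracking or lookahead.

### 1.2 Informal summary of the results

Let $\Sigma$ be the alphabet of the tree, and put
$$g=1+\log_{|\Sigma|}\big((1+\delta)\log n\big).$$
For bounded $\delta$ we have $g=O(1)$ when $|\Sigma|\ge\log n$, and $g=O(\log\log n)$ for every alphabet. Table 1 lists the bounds. The exact parameter ranges appear in the theorems.

| Task | Range | Upper bound | Lower bound |
|---|---|---|---|
| Sampling | $\delta,\epsilon$ constant | $O(n^2)$ | $\Omega(n^2/g^2)$ |
| Sampling | $\delta\ge1$ | $O(\delta n^2\log\frac1\epsilon)$ | $\Omega(\delta n^2/g^2)$ |
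| Sampling | $\epsilon\le\delta\le1$ | $O(n+\delta^2n^2\log^2\frac n\epsilon)$ | $\Omega(n+\delta^2n^2/g^2)$ |
| Sampling | $\delta\le\epsilon$ | $O(n+\delta^4n^2\epsilon^{-2}\log^2\frac n\epsilon)$ | $\Omega(n+\delta^4n^2\epsilon^{-2}/g^2)$ |
| Counting | $80\epsilon\le\delta\le1$ | $O(\delta^2n^2/\epsilon^2)$ | $\Omega(\delta^2n^2\epsilon^{-2}/g^2)$ |

*Table 1: Expected numbers of queries.*

**Upper bounds.** The correction weight of the ratio tree stays bounded for about $\delta^{-2}$ levels. We therefore let the walk branch only that often (Theorem 3.2.1). When $\delta\le\epsilon$, we can also commit irrevocably at $\epsilon^2/\delta^2$ intermediate levels, which gives the fourth power of $\delta$ (Theorem 3.3.1).

**Lower bounds.** For $\delta\le1$, each node multiplies the weight below it by an independent factor $1\pm\Theta(\delta)$. These factors average out over the many descendants of a node. Hence the product along the path *to* a node is a valid estimate of the weight *below* it.

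A bias of $1/n$ in the underlying coins changes the total weight by a factor $1\pm\Theta(\delta)$, while detecting the bias takes $n^2$ coins. Random dead ends ensure that a query reads only $O(1)$ new coins on average (Theorems 5.2.1 and 5.3.1).

### On the remaining gaps

For constant $\delta$ and $\epsilon$, and $|\Sigma|\ge\log n$, the bounds match up to a constant. For binary trees a factor of $(\log\log n)^2$ remains. For varying parameters we have not removed the logarithms in the sampling upper bounds.

### 1.3 Related work

**Backtracking.** The closest earlier works are [SJ89, HS10]. Rohatgi et al. [R+25] adapt the Sinclair–Jerrum chain to generation with imperfect value functions.

**Particle methods.** Weighting a random path goes back to Knuth [Knu75]. Branching and killing paths according to their weights is classical; see Aldous and Vazirani [AV94], Grassberger [Gra97] and Del Moral [DM04]. Golowich et al. [G+26] analyze particle filters in the present setting, and prove a lower bound for filters without lookahead. Our branching sampler belongs to this family, and Section 4 is a standard variance calculation for it. We claim no novelty for the $O(n^2)$ upper bound.

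**Ratio trees and cascades.** Adar, Fischer and Levi [AFL24] use the entropy chain rule on prefix trees for distribution testing, as we do in Section 3.3. Our hard inputs are multiplicative cascades in the sense of Kahane and Peyrière [KP76], with a hidden bias added.

**The converse reduction.** Guo et al. [GLYYZ26] prove lower bounds for counting from Gibbs samples. That is a different oracle, and we do not use their results.

## 2 Preliminaries

### 2.1 The approximate counting model

Fix a finite alphabet $\Sigma\supseteq\{0,1\}$. A *node* is a string of length at most $n$. The root is $\varnothing$, and the leaves are the strings of length $n$.

Let $w\ge0$ be a nonzero weight function on the leaves, and let $Z(v)$ be the total weight of the leaves extending $v$. A node is *live* if $Z(v)>0$. The target distribution is $\mu=w/Z(\varnothing)$. For $u$ extending a live node $v$, we write $\mu(u\mid v)=Z(u)/Z(v)$.

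**Definition 2.1.1 (Oracle).** A *$\delta$-accurate oracle* is a function $F$ that agrees with $w$ on the leaves and satisfies $Z(v)\le F(v)\le(1+\delta)Z(v)$ everywhere. A *query* names any node and returns the values of $F$ at that node and at its children.

An oracle with two-sided error is brought to this form by rescaling its values at the inner nodes. For a constant alphabet, returning the children's values changes query counts by only a constant factor.

**Definition 2.1.2 (Samplers and counters).** An *$\epsilon$-sampler* outputs a leaf whose law is within variation distance $\epsilon$ of $\mu$. An *$\epsilon$-counter* outputs a number in $(1\pm\epsilon)Z(\varnothing)$ with probability at least $2/3$. Both receive $n,\delta,\epsilon$, and must work for every $w$ and every $\delta$-accurate $F$. Their *cost* is the maximum over inputs of the expected number of queries.

Our algorithms store all answers, so they never query a node twice.

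### 2.2 Tools from previous works

We use the chain rule for the relative entropy $\mathrm{KL}$, the bound $\mathrm{KL}\le\chi^2$, and Pinsker's inequality $d_{TV}\le\sqrt{\mathrm{KL}/2}$. We also use Hoeffding's lemma: if $\mathbb EX=0$ and $|X|\le\delta$, then $\mathbb Ee^{rX}\le e^{r^2\delta^2/2}$.

**Lemma 2.2.1 ([Rio09]).** If $r\ge2$ and $X_1,\dots,X_k$ are independent with mean zero, then $\|\sum_iX_i\|_r^2\le(r-1)\sum_i\|X_i\|_r^2$.

**Lemma 2.2.2.** Let $t$ be odd and $0\le\theta\le t^{-1/2}$. The sum of $t$ independent $\pm1$ variables of mean $\theta$ is positive with probability at least $\frac12+\theta\sqrt t/6$.

*Proof.* The probability is $\frac12$ at $\theta=0$. Writing $t=2k+1$, its derivative in $\theta$ is
$$\frac t2\binom{2k}k4^{-k}(1-\theta^2)^k\ \ge\ \frac t2\cdot\frac1{\sqrt{2t}}\cdot\frac12\ \ge\ \frac{\sqrt t}6.\qquad\square$$

## 3 Sampling from approximate counts

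### 3.1 Ratio trees and their weights

For a live node $v$ put $h(v)=Z(v)/F(v)\in[\frac1{1+\delta},1]$, and let $h_0=h(\varnothing)$.

**Definition 3.1.1.** The *ratio walk* moves from a live inner node $v$ to its child $c$ with probability $F(c)/\sum_{c'}F(c')$. Let $\pi(u\mid v)$ be the probability that the walk from $v$ reaches $u$. Put
$$\rho(v)=\sum_cF(c)/F(v).$$
The *weight* $W(v,u)$ is the product of $\rho$ along the path from $v$ to $u$, excluding $u$.

The walk makes one query per step, and these queries determine its weight exactly.

**Lemma 3.1.2.** Let $u$ be the endpoint of a $j$-step ratio walk from $v$, and put $M=\mu(u\mid v)/\pi(u\mid v)$. Then
$$\pi(u\mid v)\,W(v,u)=\frac{F(u)}{F(v)},\qquad M=W(v,u)\frac{h(u)}{h(v)},\qquad \mathbb E_\pi M^r\le e^{r^2\delta^2j/2}\quad(r\ge0).$$

*Proof.* The first identity telescopes, and the second follows from it.

A step from $a$ to $c$ multiplies $M$ by $X=h(c)/\sum_{c'}\pi(c'\mid a)h(c')$. Given $a$, this factor has mean $1$ and satisfies $|X-1|\le\delta$. Since $X^r\le e^{r(X-1)}$, Hoeffding's lemma applied at each step gives the moment bound. $\square$

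### 3.2 Sampling by branching

**Theorem 3.2.1.** For all $\delta>0$ and $0<\epsilon\le\frac12$ there is an $\epsilon$-sampler of cost
$$O\Big(n+n^2\min\big\{1+\delta,\ \delta^2\log\tfrac n\epsilon\big\}\log\tfrac1\epsilon\Big).$$

*Proof.* Algorithm 3.2.2 has these guarantees, by Lemmas 3.2.5 and 3.2.6 below. $\square$

Set
$$L=\ln\frac{8n}\epsilon,\qquad \ell=\min\Big\{n,\max\Big\{1,\Big\lfloor\frac1{8\delta^2L}\Big\rfloor\Big\}\Big\},\qquad G=\lceil n/\ell\rceil,$$
and let $D=2(1+\delta)$ and $T=3G\ln(8/\epsilon)$. Cut the levels into $G$ consecutive *segments* of length at most $\ell$.

An *attempt* from a node $v$ at the top of a segment runs the ratio walk to a node $u$ at its bottom. It then *succeeds* with probability $\min\{1,W(v,u)/D\}$.

**Algorithm 3.2.2 (Branching Sampler).** If $G=1$, make attempts from the root until one succeeds, and output its endpoint. Otherwise repeat the following *trial* until it produces an output.

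1. Place one particle at the root.
2. Go through the segments in order. In each of them, every particle makes a $\mathrm{Poisson}(D)$ number of independent attempts. It is replaced by particles at the endpoints of the successful ones.
3. Let $N$ be the number of particles at the leaves. With probability $\min\{1,N/T\}$, output the position of a uniformly random one.

By Lemma 3.1.2, the offspring of a particle at $v$ form a Poisson process whose intensity at $u$ is
$$\frac{F(u)}{F(v)}\min\Big\{1,\frac D{W(v,u)}\Big\}.\tag{1}$$
For a live leaf $x$, let $\gamma(x)$ be the product of $\min\{1,D/W\}$ over the segments of its path. The expected number of particles at $x$ is then $h_0\mu(x)\gamma(x)$.

**Lemma 3.2.3.** $\mathbb E_{x\sim\mu}\gamma(x)\ge1-\epsilon/4$.

*Proof.* If $\ell=1$, every segment has weight $\rho(v)\le1+\delta<D$, so $\gamma=1$.

Otherwise $\delta^2\ell\le1/(8L)$. Since $W\le(1+\delta)M$, a segment with $W>D$ has $M>2$. Condition on the top node of a segment, and apply Lemma 3.1.2 with $r=2L$:
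$$\Pr_\mu[M>2]=\mathbb E_\pi[M\mathbf 1_{M>2}]\le2^{1-2L}e^{L/4}\le2e^{-L}=\frac\epsilon{4n}.$$
A union bound over the segments completes the proof. $\square$

**Lemma 3.2.4.** In a trial, $\mathbb E(N-T)^+\le3\epsilon h_0/8$.

*Proof.* Put $b_0=1/(2G)$, $b_j=e^{b_{j-1}}-1$ and $\lambda=\ln(1+b_0)\ge1/(3G)$. For $0<b<1$ we have $e^b-1\le b/(1-b)$. Hence $1/b_j\ge1/b_{j-1}-1$, and so $b_G\le1/G$.

Let $N_v$ count the final descendants of one particle at $v$, with $j$ segments remaining. We claim that
$$\mathbb Ee^{\lambda N_v}\le1+b_jh(v).$$
For $j=0$ this is an equality. For $j\ge1$, the Poisson structure, (1) and the induction hypothesis give
$$\mathbb Ee^{\lambda N_v}\le\exp\Big(b_{j-1}\sum_u\frac{F(u)}{F(v)}h(u)\Big)=e^{b_{j-1}h(v)}\le1+b_jh(v).$$
The last step uses convexity and $h(v)\le1$.

Finally, $(N-T)^+\le\lambda^{-1}e^{-\lambda T}(e^{\lambda N}-1)$. The expectation of the right side is at most $3G\cdot\frac\epsilon8\cdot\frac{h_0}G$. $\square$

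**Lemma 3.2.5.** Algorithm 3.2.2 is an $\epsilon$-sampler.

*Proof.* Suppose that $G\ge2$, and let $a(x)$ be the probability that a trial outputs $x$. Each final particle is chosen with probability at most $1/T$, so $a(x)\le h_0\mu(x)/T$. By the last two lemmas,
$$\sum_xa(x)=\frac{\mathbb EN-\mathbb E(N-T)^+}T\ge\Big(1-\frac{5\epsilon}8\Big)\frac{h_0}T.\tag{2}$$
Thus both $\mu$ and the output law dominate the measure $Ta/h_0$, whose mass is at least $1-\epsilon$. Their distance is therefore at most $\epsilon$.

If $G=1$, an attempt outputs $x$ with probability $h_0\mu(x)\gamma(x)/D$. The same argument applies, using only Lemma 3.2.3. $\square$

**Lemma 3.2.6.** Algorithm 3.2.2 has the cost stated in Theorem 3.2.1.

*Proof.* Note that $\ell>1$ implies $\delta<1$ and $D<4$. If $G=1$, then either $n=1$ and one query suffices, or the expected number of attempts is $O(1)$. In both cases the cost is $O(n)$.

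Let $G\ge2$. A particle needs one query if $\ell=1$, and at most $4\ell$ in expectation otherwise. By (1), the expected number of particles at the top of a segment is at most
$$\sum_uF(u)/F(\varnothing)\le(1+\delta)h_0,$$
where $u$ ranges over that level. A trial therefore costs $O((1+\delta)h_0n)$.

By (2), the expected number of trials is at most $2T/h_0$. Wald's identity bounds the total cost by $O((1+\delta)nT)$. It remains to note that $G\le\min\{n,32\delta^2nL\}$ when $G\ge2$. $\square$

### 3.3 Sampling in stages

We now pass to a coarser ratio tree, each of whose edges spans many levels. It has few enough levels that its errors need no correction.

**Theorem 3.3.1.** For $0<\delta\le\epsilon\le\frac12$ there is an $\epsilon$-sampler of cost $O\big(n+\delta^4n^2\epsilon^{-2}\log^2\frac n\epsilon\big)$.

*Proof.* This is Lemma 3.3.3, applied to the following algorithm. $\square$

**Algorithm 3.3.2 (Staged Sampler).** Put $t=\min\{n,\lfloor\epsilon^2/\delta^2\rfloor\}$, and cut the levels into $t$ *stages* of length at most $\lceil n/t\rceil$. Start with $v=\varnothing$, and do the following in each stage.

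1. Consider the subtree below $v$, truncated at the end of the stage. Give each of its leaves $u$ the weight $F(u)$, and use $(1+\delta)F$ as the oracle at its inner nodes.
2. Run the Branching Sampler on this subtree, with accuracy parameter $3\delta$ and error $\epsilon/(4n)$. Replace $v$ by its output.

After the last stage, output $v$.

**Lemma 3.3.3.** Algorithm 3.3.2 is an $\epsilon$-sampler with the cost stated in Theorem 3.3.1.

*Proof.* The subtree weights $Z'$ of the truncated input satisfy $Z\le Z'\le(1+\delta)Z$. Hence
$$Z'\le(1+\delta)F\le(1+\delta)^2Z'\le(1+3\delta)Z',$$
so the oracle in Step 1 is $3\delta$-accurate.

Suppose first that Step 2 samples exactly from its target $\nu(u\mid v)\propto F(u)$. The ratio $\nu(u\mid v)/\mu(u\mid v)$ lies in $[1-\delta,1+\delta]$, so each stage contributes at most $\delta^2$ to the relative entropy. By the chain rule and Pinsker's inequality, the output is within $\sqrt{t\delta^2/2}\le\epsilon/\sqrt2$ of $\mu$. The errors of the $t$ calls add at most $\epsilon/4$, and the total is below $\epsilon$.

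If $t=n$, each stage takes one query. Otherwise $t\ge\epsilon^2/(2\delta^2)$, and Theorem 3.2.1 bounds the cost by
$$t\cdot O\Big(\frac nt+\delta^2\frac{n^2}{t^2}\log^2\frac n\epsilon\Big)=O\Big(n+\frac{\delta^4n^2}{\epsilon^2}\log^2\frac n\epsilon\Big).\qquad\square$$

## 4 Refining an approximate count

**Theorem 4.0.1.** For $0<\epsilon\le\delta\le1$ there is an $\epsilon$-counter of cost $O(\delta^2n^2/\epsilon^2)$.

*Proof.* Cut the levels into $G=\lceil n/\ell\rceil$ segments of length at most $\ell=\min\{n,\lceil\delta^{-2}\rceil\}$. A *run* starts with one particle at the root. In each segment, every particle makes one ratio walk, of some weight $W$. In the last segment it adds $W$ to a total $X$. In any other segment it is replaced by $\mathrm{Poisson}(W)$ particles at the endpoint of its walk.

By Lemma 3.1.2, the expected number of particles at the top of any segment is at most $2$. A run therefore costs $O(n)$.

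For $i<G$, let $Y_i$ be the sum of $h$ over the particles after $i$ segments, and let $Y_G=X$. The same lemma shows that $(Y_i)$ is a martingale, with $Y_0=h_0$. The walk of one particle contributes conditional variance at most
$$\mathrm{Var}_\pi M\le e^{2\delta^2\ell}-1=O(\delta^2\ell),$$
since $\delta^2\ell\le2$. Its Poisson replacement contributes at most $\mathbb E[Wh(u)^2]\le1$. Hence
$$\mathrm{Var}\,X\le2(G-1)+O(G\delta^2\ell)=O(\delta^2n).$$
Since $h_0\ge\frac12$, Chebyshev's inequality shows that the average of $O(\delta^2n/\epsilon^2)$ runs, multiplied by $F(\varnothing)$, is the required estimate. $\square$

## 5 Lower bounds

Throughout this section $n$ exceeds an absolute constant and $\delta\le2^{\sqrt n}$.

### 5.1 Random ratio trees

Set
$$\sigma=\frac{\min\{1,\delta\}}{20},\qquad p=\frac{\min\{1,1/\delta\}}2,\qquad R=n^2(1+\delta),\qquad r=\lceil30\ln R\rceil.$$
Note that $\sigma/p=\delta/10$ and $1+\sigma/p\le1/p$.

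Let $B$ be the least even integer that is at least $40000\,r/p^2$. Put $b=\lceil\log_{|\Sigma|}B\rceil$ and $H=\lfloor n/(b+1)\rfloor$. Then $B\le R^3$, $H=\Omega(n/g)$ and $H=\Omega(\sqrt n)$.

We first build a weighted $B$-ary tree, and then embed it in $\Sigma^n$. Its elements are called *vertices*, to distinguish them from nodes.

**Definition 5.1.1.** Let $t,m\ge1$ satisfy $t(m+1)\le H$, and put $\tau=1/m$. Take the complete $B$-ary tree of depth $t(m+1)$. An inner vertex is a *fork* if its depth is divisible by $m+1$, and is *noisy* otherwise.

- Every fork receives an independent uniform sign $s\in\{\pm1\}$. The first half of its children receive the sign $s$, and the second half receive $-s$. A noisy vertex passes its sign to its noisy children.
- Given the signs, every noisy vertex $u$ of sign $s$ independently draws $\zeta_u\sim\mathrm{Bernoulli}(p(1+s\tau))$. It sets $\rho(u)=1-\sigma+\sigma\zeta_u/p$, which has mean $1+s\sigma\tau$.
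- Every fork has $\rho=2/(\lambda_++\lambda_-)$, where $\lambda_\pm=(1\pm\sigma\tau)^m$.

Let $\Phi=1$ at the root, and let $\Phi(c)=\Phi(u)\rho(u)/B$ for every child $c$ of $u$. The weight of a leaf is its value of $\Phi$.

Write $y(u)=Z(u)/\Phi(u)$. Then $y=1$ at the leaves, and
$$y(u)=\rho(u)A(u),\qquad\text{where}\quad A(u)=\frac1B\sum_cy(c).$$
Expectations at a vertex are always conditioned on its sign.

By induction from the leaves, $\mathbb Ey=1$ at a fork of either sign. At a noisy vertex of sign $s$ we have $\mathbb Ey=(1+s\sigma\tau)^j$, where $j\le m$ is the distance down to the next fork or leaf. In particular,
$$1-\sigma\le\rho(u)\le1+\sigma/p\qquad\text{and}\qquad1-\sigma\le\mathbb Ey(u)\le e^\sigma.\tag{3}$$

Call an inner vertex *bad* if the average of $y$ over the first or the second half of its children differs from its expectation by more than $\sigma/10$. Otherwise call it *good*.

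**Lemma 5.1.2.** Every vertex satisfies $\|y-\mathbb Ey\|_r\le2\sigma/p$, and is bad with probability at most $R^{-30}$.

*Proof.* We use induction from the leaves. Given the sign of $u$, the variables $\rho(u)$ and $y(c)$, over the children $c$, are independent. Since $\sqrt{r/B}\le p/200$, Lemma 2.2.1 gives $\|A-\mathbb EA\|_r\le\sigma/100$.

Now
$$y-\mathbb Ey=\rho\,(A-\mathbb EA)+(\rho-\mathbb E\rho)\,\mathbb EA,$$
and $|\rho-\mathbb E\rho|\le\sigma/p$. By (3), the norm of the right side is at most $\frac\sigma{100p}+e^\sigma\frac\sigma p\le\frac{2\sigma}p$.

Similarly, the deviation of each half-average has $r$-norm at most $\sqrt2\,\sigma/100<\sigma/70$. By Markov's inequality, $u$ is bad with probability at most $2\cdot7^{-r}\le R^{-30}$. $\square$

**Definition 5.1.3 (The input).** Put $C=(1+\sigma/p)(1+2\sigma)$. The *value* of a good inner vertex $u$ is $C\Phi(u)$. The value of a bad vertex or a leaf is $Z(u)$.

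Every inner vertex receives an independent uniform *key* in $\{0,1\}$. Fix $B$ distinct codewords in $\Sigma^b$. The *name* of the root is $\varnothing$. The name of the $i$th child of $u$ consists of the name of $u$, the key of $u$, and the $i$th codeword.

Pad the names of the leaves with zeros to length $n$. These strings carry the leaf weights, and all other strings have weight $0$. The oracle is defined as follows.

- At the name of a vertex, $F$ is the value of that vertex. Along the padding of a leaf, $F$ is the value of that leaf.
- At a node strictly between the names of $u$ and its children, $F$ is the sum of the values of those children whose names extend the node.
- Everywhere else $F=0$.

**Lemma 5.1.4.** For every outcome of the construction, $F$ is $(\delta/2)$-accurate.

*Proof.* By (3), a good vertex has $1-2\sigma\le A\le1+2\sigma$, and hence $1-3\sigma\le y\le C$. The ratio of its value to its weight is $C/y$. This is at least $1$, and at most
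$$(1+\delta/10)\frac{1+2\sigma}{1-3\sigma}\le(1+\delta/10)(1+6\sigma)\le1+\delta/2.$$
All other values are exact, and sums preserve these bounds. $\square$

The next lemma says that a cheap algorithm learns little about the signs.

**Lemma 5.1.5.** Consider an algorithm of cost $q\le R^2$. Let $\mathcal E$ be an event determined by its output, the keys and the signs. Suppose that for every fixed output and every fixed choice of keys, $\mathcal E$ has probability at most $\frac12$ over the signs. Then on the random input,
$$\Pr[\mathcal E]\le\tfrac12+\tau\sqrt{2p(q+1)}+2R^{-2}.$$

*Proof.* Stop the algorithm after $R^4$ queries, with an arbitrary output. This changes its output with probability at most $R^{-2}$. Let the *ideal run* be the run of the stopped algorithm in which every inner vertex, good or bad, has value $C\Phi$.

We simulate the ideal run lazily. To *open* an inner vertex $u$ is to read its key and, if it is noisy, its bit $\zeta_u$. A query at $v$ is answered by opening, from the top down, all unopened inner vertices whose names are prefixes of $v$. This determines the ideal values at $v$ and its children.

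After one new vertex is opened, another is opened only if the next symbol of $v$ equals the fresh key. This has probability at most $\frac12$. So each query opens at most two vertices in expectation.

The ideal and real runs agree unless the root, or a child of an opened vertex, is bad. When a vertex is about to be opened, nothing in the subtrees of its children has been read. Given the past and the signs of these children, Lemma 5.1.2 therefore applies to each of them. The two runs thus disagree with probability at most
$$(1+2BR^4)R^{-30}\le R^{-4}.$$
It follows that the ideal run makes at most $q+1$ queries, and opens at most $2(q+1)$ vertices, in expectation.

Now compare the ideal run with a *null run*. This is defined in the same way, except that every $\zeta_u$ is $\mathrm{Bernoulli}(p)$ regardless of the signs. In the null run the output and the keys are independent of the signs, so $\mathcal E$ has probability at most $\frac12$.

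Given the signs, the keys and the algorithm's coins, both runs are the same decision tree on the bits $\zeta_u$. Each bit read contributes relative entropy at most
$$\chi^2\big(\mathrm{Bernoulli}(p\pm p\tau)\,\big\|\,\mathrm{Bernoulli}(p)\big)=\frac{p\tau^2}{1-p}\le2p\tau^2.$$
By the chain rule, the relative entropy between the joint laws of the signs, keys, coins and bits read is at most $4p\tau^2(q+1)$. Pinsker's inequality completes the proof. $\square$

### 5.2 The lower bound for sampling

**Theorem 5.2.1.** For $0<\epsilon\le\frac1{20}$ and $0<\delta\le2^{\sqrt n}$, every $\epsilon$-sampler has cost
$$\Omega\Big(n+\frac{n^2}{g^2}\min\Big\{\delta,\ \delta^2,\ \frac{\delta^4}{\epsilon^2}\Big\}\Big).$$

*Proof.* The two terms are given by Lemmas 5.2.2 and 5.2.4 below. $\square$

**Lemma 5.2.2.** Every $\frac12$-sampler has cost $\Omega(n)$, even for an exact oracle.

*Proof.* Put all the weight on a uniformly random $x\in\{0,1\}^n$. Answer each query by revealing further symbols of $x$ until the answer is determined. A newly revealed symbol is followed by another only if it agrees with the query. So each query reveals at most two symbols in expectation.

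Treat the output as one more query. With probability at least $\frac12$ it equals $x$, and then all $n$ symbols have been revealed. The cost $q$ therefore satisfies $2(q+1)\ge n/2$. $\square$

Return to the random ratio tree. For a live leaf $x$, let $\chi_i(x)$ be the sign of the child taken by its path at the $i$th fork. Let $\mathcal E$ be the event that $x$ is live and $\sum_{i=1}^t\chi_i(x)>0$.

For fixed keys and a fixed live $x$, the $\chi_i(x)$ are independent uniform signs. Thus $\mathcal E$ satisfies the hypothesis of Lemma 5.1.5. A true sample, on the other hand, prefers positive children.

**Lemma 5.2.3.** Let $t$ be odd with $\sigma^2t\le4$. Draw the random input, and then draw $x\sim\mu$. Then
$$\Pr[\mathcal E]\ge\tfrac12+\sigma\sqrt t/12-R^{-2}.$$

*Proof.* At a good fork, let $y_+$ and $y_-$ be the averages of $y$ over the positive and the negative children. They are within $\sigma/10$ of $\lambda_+\in[1+\sigma,e^\sigma]$ and $\lambda_-\in[1-\sigma,e^{-\sigma}]$ respectively. Given that the path of $x$ reaches this fork, the sign that it takes has mean
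$$\frac{y_+-y_-}{y_++y_-}\ge\frac{1.7\sigma}{2.1}\ge\frac\sigma2.$$
For a fixed input, we can therefore couple $x$ with independent signs $\chi_i'$ of mean $\sigma/2$ so that $\chi_i\ge\chi_i'$ at every good fork. By Lemma 2.2.2, $\sum_i\chi_i'>0$ with probability at least $\frac12+\sigma\sqrt t/12$.

It remains to bound the probability that the path meets a bad fork. If the root is good then $Z(\varnothing)\ge\frac12$, and the path visits a fork $f$ with probability at most $2\Phi(f)y(f)$.

The variable $\Phi(f)$ is independent of the sign and the subtree of $f$. Since $\mathbb Ey=1$ at all forks, including the root, the sum of $\mathbb E\Phi(f)$ over any level of forks is $1$. By Cauchy–Schwarz and Lemma 5.1.2,
$$\mathbb E[y(f)\mathbf 1_{f\text{ bad}}]\le(1+2\sigma/p)R^{-15}\le(1+\delta)R^{-15}.$$
The probability of meeting a bad fork is thus at most $R^{-30}+2t(1+\delta)R^{-15}\le R^{-2}$. $\square$

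**Lemma 5.2.4.** Under the hypotheses of Theorem 5.2.1, every $\epsilon$-sampler has cost $\Omega\big(H^2\min\{\delta,\delta^2,\delta^4/\epsilon^2\}\big)$.

*Proof.* Let $t$ be the least odd integer that is at least $(24\epsilon/\sigma)^2$. Then
$$\epsilon\le\sigma\sqrt t/24,\qquad\sigma^2t\le576\epsilon^2+2\sigma^2\le4.$$
Checking the cases $\delta\le1$ and $\delta\ge1$ separately gives
$$\frac{\sigma^2}{pt}=\Theta\big(\min\{\delta,\delta^2,\delta^4/\epsilon^2\}\big).$$
So we must show that the cost $q$ is $\Omega(\sigma^2H^2/(pt))$.

We first dispose of the degenerate cases. If $\delta\ge1$ then $t=O(1)$, so $t\le H/3$. If $\delta\le n^{-1/2}$, or if $\delta\le1$ and $t>H/3$, then the claimed bound is $O(n)$ and Lemma 5.2.2 applies. If $q>R^2$ there is nothing to prove. We may thus assume that $\delta\ge n^{-1/2}$, $t\le H/3$ and $q\le R^2$.

Take $m=\lfloor H/t\rfloor-1\ge H/(3t)$. On every input, the sampler's output is within $\epsilon$ of $\mu$. Lemmas 5.1.5 and 5.2.3 then give
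$$\frac{\sqrt{2p(q+1)}}m\ \ge\ \frac{\sigma\sqrt t}{12}-\epsilon-3R^{-2}\ \ge\ \frac{\sigma\sqrt t}{25}.$$
Hence $q+1=\Omega(\sigma^2tm^2/p)=\Omega(\sigma^2H^2/(pt))$. The additive $1$ is absorbed by Lemma 5.2.2. $\square$

**Remark 5.2.5.** The theorem also holds for $0/1$ weights, the classical setting of uniform generation. The nonzero weights above differ by a factor of at most $B^H\le|\Sigma|^n$. Scale them, and the oracle, by a fixed factor that makes them all at least $R^3$, and round the weights down. Then replace every leaf by that many extensions of weight $1$, on which the oracle is exact.

The depth remains $O(n)$, and the slack in Lemma 5.1.4 keeps the oracle $\delta$-accurate. The law of the original leaf changes by $O(R^{-3})$, which the last proof tolerates. Every query can be simulated with one query to the original input.

### 5.3 The lower bound for counting

**Theorem 5.3.1.** For $\delta\le1$ and $1/n\le\epsilon\le\delta/80$, every $\epsilon$-counter has cost $\Omega(\delta^2n^2/(\epsilon^2g^2))$.

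*Proof.* We use a variant of Definition 5.1.1 without forks. The tree has depth $2m$, where $m=\lfloor H/2\rfloor$, and all vertices share one uniform sign $s$. The top $m$ levels have $\rho=1$. The remaining inner vertices are noisy, with
$$\tau=\frac{4\epsilon}{\sigma m}\le\frac1m.$$
The bounds (3) and the conditional independence still hold. Lemmas 5.1.2, 5.1.4 and 5.1.5 therefore hold with the same proofs.

Given $s$, the total weight $Z(\varnothing)$ is an average of $B^m$ independent values of $y$. Its mean is $(1+4s\epsilon/m)^m$, which is at least $1+4\epsilon$ for $s=1$ and at most $1-3\epsilon$ for $s=-1$. By Lemma 5.1.2 its variance is at most $B^{-m}=o(\epsilon^2)$. So it is within $\epsilon/2$ of its mean with probability $1-o(1)$.

Let $\mathcal E$ be the event that the counter's output exceeds $1$ exactly when $s=1$. By the above, $\Pr[\mathcal E]\ge\frac23-o(1)$. For any fixed output, $\mathcal E$ has probability $\frac12$ over the sign.

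If the cost $q$ exceeds $R^2\ge n^2/\epsilon^2$, we are done. Otherwise Lemma 5.1.5 gives $\tau^2(q+1)=\Omega(1)$, and so $q=\Omega(\sigma^2m^2/\epsilon^2)$. $\square$
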